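\documentclass[10pt,english,aps,notitlepage]{revtex4-1}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{babel}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Zq}{\mathbb{Z}_q}
\newcommand{\SP}{\mathrm{SP}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\phP}{\phi_{\mathrm P}}

\begin{document}

\title{Circular Coloring of Random Regular Graphs: The Ferromagnetic Transition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In circular coloring, $q$ colors are arranged on a cycle and neighboring nodes should receive consecutive ones. Schmidt, Guenther and Zdeborov\'a predicted with the cavity method that on random regular graphs the symmetry between the colors breaks spontaneously. We prove this for every degree $d\ge3$ and every $q\ge9$, and we decide the order of the transition in all these cases. It is continuous, and lies exactly at the paramagnetic spinodal, if and only if $(2d-1)\cos(4\pi/q)\le(d+1)\cos(2\pi/q)$. For cubic graphs this means $q\le17$. The proof rests on the sharp Sobolev inequality on the circle. For large $q$ we show that there is a single first order transition, with no reentrance down to zero temperature. Its position is set by the densest bipartite subgraph and differs from the replica symmetric prediction by a constant factor. Finally, ground states are exponentially localized on the cycle of colors, and for odd $q$ their energy differs from that of the maximum cut by $e^{-\Theta(q)}$ per node.
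\end{abstract}

\maketitle

\section{Introduction}

The cavity method has produced phase diagrams for many constraint satisfaction problems on random graphs. Proofs are harder to come by, especially when frustration competes with an ordered phase. This paper supplies such proofs for the ferromagnetic phase of \emph{circular coloring}, whose discovery is the first of the two main results of Schmidt, Guenther and Zdeborov\'a \cite{SGZ}.

Let $G=(V,E)$ be a uniformly random $d$-regular graph on $N$ nodes, with $d\ge3$. A configuration $s$ gives each node a color $s_i\in\Zq$. An edge $ij$ is \emph{satisfied} if $s_i-s_j=\pm1$, and $\mathcal H(s)$ is the number of the other edges. The Gibbs measure at temperature $T=1/\beta$ is $\mu_\beta(s)=e^{-\beta\mathcal H(s)}/Z$, and $\phi_N=N^{-1}\log Z$. We keep $d$ and $q$ fixed as $N\to\infty$, and ``whp'' means with probability tending to one.

Let $\pi^s(a)$ be the fraction of nodes of color $a$. Our order parameter is
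\[
M(s)=\sum_{a\in\Zq}|\pi^s(a)-1/q| .
\]
Draw $G$ and then $s$ from $\mu_\beta$. The model is \emph{symmetric} at $\beta$ if $M\to0$ in probability. The symmetry is \emph{broken} if $\PP(M\ge\eps)\to1$ for some $\eps>0$. We write $\beta_c$ for the infimum of the $\beta$ at which the model is not symmetric.

The paramagnetic solution of the cavity equations has free entropy $\phP$, and it becomes linearly unstable toward a ferromagnet at $\beta_\SP$, where \cite{SGZ}
\begin{equation}
\phP=\log q+\frac d2\log\Big(e^{-\beta}+\frac2q(1-e^{-\beta})\Big),\qquad
\beta_\SP=\log\Big(1+\frac{q}{2\,[(d-1)\cos(2\pi/q)-1]}\Big).
\end{equation}
For $d=3$, the replica symmetric (RS) analysis of \cite{SGZ} has this instability precede the spin glass instability exactly when $q\ge9$. The transition is found numerically to become first order near $q=18$. The text of \cite{SGZ} counts $q=18$ as second order, and the caption of its phase diagram counts it as first order.

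\subsection{Context in mathematics}

Configurations of zero energy are homomorphisms to the cycle $C_q$. Rigorous work on random graphs has concentrated on their existence. Hatami \cite{Hatami} showed that random cubic graphs do not map to $C_7$, and Frieze and Pegden \cite{FP} treated sparse Erd\H os--R\'enyi graphs. We know of no earlier proof of the ferromagnetic phase of \cite{SGZ}.

Ordering on random regular graphs is well understood for the ferromagnetic Potts model \cite{DMSS,GSVY,Meta,HJP}. That model is unfrustrated, whereas the ordered phase here contains the maximum cut problem. We borrow two tools from this literature: the expression of the first moment as a matrix norm \cite{GSVY}, and the separation of ordered and disordered random cluster configurations at large $q$ \cite{HJP}.

The closest precedent for our criterion is the work of Mun and Rosenzweig \cite{MR1,MR2}. They decide the order of mean-field transitions on the circle and on spheres with the sharp Lebedev--Milin and Beckner--Onofri inequalities. At finite degree that role is played by the inequality of Lieb and Beckner \cite{Lieb,Beckner}. Two further difficulties arise here. The inequality must be moved to $\Zq$ with no loss in its constant, and the first moment must be shown to describe a typical graph.

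\subsection{Summary of our main results}

\subsubsection{Spontaneous symmetry breaking and the exact tricritical point}

Put
\begin{equation}
r=\frac{\cos(4\pi/q)}{\cos(2\pi/q)},\qquad r_d=\frac{d+1}{2d-1}.
\end{equation}
The ratio $r$ increases with $q\ge5$. The largest $q$ with $r\le r_d$ is the following, and equality never occurs.
\begin{center}
\begin{tabular}{|c|c|c|c|c|c|}\hline
$d$&$3$&$4$&$5$&$6,\dots,10$&$\ge11$\\\hline
$q_*(d)$&$17$&$14$&$13$&$12$&$11$\\\hline
\end{tabular}
\end{center}

\begin{theorem}\label{t1}
Let $d\ge3$ and $q\ge9$.
\begin{enumerate}
\item[(a)] The color symmetry is broken for all $\beta$ in some interval $(\beta_\SP,\beta_\SP+\delta)$.
\item[(b)] If $q\le q_*(d)$, then $\beta_c=\beta_\SP$ and the transition is continuous. For $\beta\le\beta_\SP$ the model is symmetric and $\phi_N\to\phP$ in probability. On an interval to the right of $\beta_\SP$, $\phi_N$ converges in probability to the RS value (\ref{rs}), and $M\le m(\beta)$ whp, where $m(\beta)\to0$ as $\beta\downarrow\beta_\SP$.
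\item[(c)] If $q>q_*(d)$, then $0<\beta_c<\beta_\SP$ and the transition is discontinuous. That is, for each $\beta_1<\beta_\SP$ there is $m_0>0$ such that $\PP(\eps\le M\le m_0)\to0$ for all $\beta\le\beta_1$ and $\eps>0$.
\end{enumerate}
\end{theorem}

For cubic graphs this covers every $q$ for which \cite{SGZ} has the ferromagnet appear before the spin glass. It also shows that $q=18$ is first order.

\subsubsection{Many colors: one transition, away from the replica symmetric line}

For $U\subseteq V$ let $\mathrm{cut}(U)$ be the size of a maximum cut of the subgraph induced on $U$. Put $\rho(G)=\max_{U\neq\emptyset}\mathrm{cut}(U)/|U|$.

\begin{theorem}\label{t2}
For each $d\ge3$ there are $C,\delta,q_0>0$ such that the following holds whp for all fixed $q\ge q_0$ and $\eps\in(0,1)$. There is a number $\beta_*=\beta_*(G)$ with
\[
\Big|\beta_*-\frac{\log q}{\rho(G)}\Big|\le C,\qquad\text{where}\quad \frac76\le\rho(G)\le\frac{d+2\sqrt{d-1}}4+o(1),
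\]
such that, uniformly in $\beta$,
\begin{enumerate}
\item[(a)] $\mu_\beta(M>\eps)=o(1)$ for $\beta\le\beta_*-\eps$;
\item[(b)] $\mu_\beta(\max_a\pi^s(a)\ge\delta)=1-o(1)$ for $\beta\ge\beta_*+\eps$, including $\beta=\infty$.
\end{enumerate}
The mean energy per node drops by at least $\delta/4$ between $\beta_*-\eps$ and $\beta_*+\eps$.
\end{theorem}

The RS solution is already ferromagnetic at $\beta=(2/d)\log q+2$, as we check in Section~\ref{many}. For large $q$ it therefore overestimates the critical temperature by a factor of at least $2d/(d+2\sqrt{d-1})-o_q(1)$. This fraction exceeds $1$ for every $d\ge3$ and tends to $2$ as $d$ grows.

\subsubsection{Ground states are exponentially localized}

Let $e_q=\min_s\mathcal H(s)/N$, so that $e_2$ counts the edges missed by a maximum cut. For even $q$ one has $e_q=e_2$. For odd $q$, the convergence $e_q\to e_2$ is credited in \cite{SGZ} to M.~Molloy. Cutting the cycle of colors at its least used edge gives $e_2-e_q=O(1/q)$. The true rate is exponential.

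\begin{theorem}\label{t3}
For $d\ge3$ and $\eps\in(0,1/2)$ there are $c,C>0$ such that the following holds whp for each fixed $q\ge5$. Every ground state has a color $a_0$ such that, for all $k$, at most $C(d/2-\eps)^{-k}N$ nodes have a color at distance more than $k$ from $a_0$. If $q$ is odd, then
\[
c\,(d-1)^{-q}\le e_2-e_q\le C\,(d/2-\eps)^{-q/2}.
\]
\end{theorem}

\section{Replica Symmetric Solution and Its Validity}

We work in the configuration model, a uniform matching of $dN$ half-edges. The resulting graph is simple with probability bounded away from zero, so statements that hold whp carry over \cite{Wormald}.

\subsection{The first moment}

For functions on $\Zq$, the mean $\langle f\rangle$, the inner product $\langle f,g\rangle$ and the norms $\|f\|_p$ refer to the uniform distribution $\bar\pi$. Relative entropy is written $D(\cdot\|\cdot)$. Set
\[
t=\frac1{d-1},\qquad p=1+t,\qquad \theta=\frac{2(e^\beta-1)}{q+2(e^\beta-1)} .
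\]
The Boltzmann weight of an edge is proportional to the Markov kernel
\[
Kf(a)=(1-\theta)\langle f\rangle+\frac\theta2\,[f(a-1)+f(a+1)] .
\]
Its eigenvalues are $\lambda_0=1$ and $\lambda_k=\theta\cos(2\pi k/q)$ for $k\ne0$. The spinodal value $\theta_\SP$ is the one at which $\lambda_1=t$. For $f\ge0$ define
\begin{equation}\label{rs}
R_\theta(f)=\frac{\langle f,Kf\rangle}{\|f\|_p^2},\qquad \phi_{\rm RS}=\phP+\frac d2\log\max_{f\ge0}R_\theta(f).
\end{equation}
A maximizer satisfies $f\propto(Kf)^{d-1}$. This is the belief propagation equation of \cite{SGZ}, and $\phi_{\rm RS}$ is the Bethe free entropy of that fixed point.

Suppose that $N_a$ nodes have color $a$, and that $n_{ab}$ half-edges of color $a$ are to be matched to half-edges of color $b$. The number of such matchings is
\begin{equation}\label{count}
\frac{\prod_a\big(\sum_bn_{ab}\big)!}{\prod_{a<b}n_{ab}!\ \prod_a2^{n_{aa}/2}(n_{aa}/2)!}.
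\end{equation}
Call $\nu(a,b)=n_{ab}/(dN)$ the \emph{edge law}. It is symmetric, with marginal $\pi(a)=N_a/N$. By Stirling's formula, the configurations with edge law $\nu$ contribute $e^{N\Phi(\nu)+O(\log N)}$ to $\E Z$, where
\begin{equation}\label{Phi}
\Phi(\nu)=\phP+(d-1)D(\pi\|\bar\pi)-\frac d2D(\nu\|\nu_\theta),\qquad \nu_\theta(a,b)=\frac{K(a,b)}q .
\end{equation}

\begin{lemma}\label{first}
(i) Let $F$ be a closed set of distributions on $\Zq$. Whp the configurations with $\pi^s\in F$ contribute to $Z$ at most
\[
\exp N\Big[\phP+\frac d2\max_{\pi\in F}\log R_\theta\big((q\pi)^{1/p}\big)+o(1)\Big].
\]
(ii) For $f>0$, the edge law $\nu_f(a,b)\propto f(a)\nu_\theta(a,b)f(b)$ satisfies $\Phi(\nu_f)\ge\phP+\frac d2\log R_\theta(f)$.
\end{lemma}

\begin{proof}
Normalize $\|f\|_p=1$. The Gibbs variational principle gives
\[
D(\nu\|\nu_\theta)\ge2\sum_a\pi(a)\log f(a)-\log R_\theta(f),
\]
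with equality for $\nu=\nu_f$. Since $d/p=d-1$, we obtain
\[
\Phi(\nu)\le\phP+(d-1)D(\pi\|f^p\bar\pi)+\frac d2\log R_\theta(f),
\]
again with equality for $\nu=\nu_f$. This proves (ii). For (i) take $f^p=q\pi$, sum over the polynomially many edge laws, and use Markov's inequality.
\end{proof}

\subsection{From the first moment to a typical graph}

Let $\nu$ be a strictly positive edge law. Its kernel is $P(a,b)=\nu(a,b)/\pi(a)$, and its contraction coefficient is
\[
\eta(\nu)=\sup_{\pi'\ne\pi}\frac{D(\pi'P\|\pi)}{D(\pi'\|\pi)} .
\]
The next lemma is an instance of the known principle that non-reconstruction excludes condensation. See \cite{GM,CKPZ,Meta} for related statements and \cite{MNS,CWZ} for related arguments in planted models. We prove the form we need, which makes no convexity assumption on the interaction.

\begin{lemma}\label{quench}
If $(d-1)\eta(\nu)<1$, then $\phi_N\ge\Phi(\nu)-o(1)$ whp.
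\end{lemma}

\begin{proof}
Choose feasible counts $N_a=N\pi(a)+O(1)$ and $n_{ab}=dN\nu(a,b)+O(1)$. Let $Z_\nu(G)$ be the number of configurations with these counts. In the \emph{planted model}, $(s,G)$ is uniform among the pairs with these counts. The law $\PP^*$ of its graph has density $Z_\nu/\E Z_\nu$ with respect to the law $\PP$ of the configuration model.

\emph{Step 1: it suffices that $D(\PP^*\|\PP)=o(N)$.}
We have $\PP^*(Z_\nu\le e^{-\eps N}\E Z_\nu)\le e^{-\eps N}$. So the event $\mathcal A=\{\phi_N\ge\Phi(\nu)-2\eps\}$ has $\PP^*(\mathcal A)\to1$. From
\[
\PP^*(\mathcal A)\log\frac1{\PP(\mathcal A)}\le D(\PP^*\|\PP)+\log2
\]
we get $\PP(\mathcal A)\ge e^{-o(N)}$. A switching of two edges changes $\log Z$ by at most $2\beta$. Hence $\phi_N$ deviates from its mean by $\eps$ with exponentially small probability \cite[Theorem 2.19]{Wormald}. Therefore $\E\phi_N\ge\Phi(\nu)-3\eps$, and $\phi_N\ge\Phi(\nu)-4\eps$ whp.

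\emph{Step 2: exposing the edges.}
From now on we work in the planted model. List the edges in uniformly random order, and let $G_m$ consist of the first $m$. By the chain rule, $D(\PP^*\|\PP)=\sum_mD_m$. Here $D_m$ is the expected relative entropy of the next edge, given $G_m$, with respect to a uniform pair of free half-edges.

Let $n'_{ab}$ be the counts of the remaining edges, and put $\ell_a=\sum_bn'_{ab}$ and $\ell=dN-2m$. Given $s$ and $G_m$, the next edge has density
\[
\psi_m(a,b)=\frac{n'_{ab}(\ell-1)}{\ell_a(\ell_b-\delta_{ab})}
\]
at a pair of colors $(a,b)$. Since $\psi_m(a,b)\le2\ell/\ell_b$, convexity gives $D_m\le\log2q$. By dominated convergence it is enough to show that $D_m\to0$ when $2m/(dN)\to\tau\in[0,1)$.

Let $(x,y)$ be a uniform pair of free half-edges, and let $Y=\E[\psi_m(s_x,s_y)\mid G_m,x,y]$. Then $D_m=\E\,Y\log Y\le\E\,Y(Y-1)$. The counts $n'_{ab}$ arise by sampling without replacement. So $n'_{ab}/\ell$ is within any fixed distance of $\nu(a,b)$, except with exponentially small probability. As $\psi_m\le dN$ always, we may replace $\psi_m$ by
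\[
\psi(a,b)=\frac{\nu(a,b)}{\pi(a)\pi(b)}
\]
with an error that vanishes in $L^2$. Now $\sum_a\pi(a)\psi(a,b)=1$. It remains to show that the law of $s_x$ given $(G_m,x,y,s_y)$ tends to $\pi$ in probability.

\emph{Step 3: reduction to a tree.}
Fix $L$, and expose the neighborhoods of $x$ and $y$ one half-edge at a time. A half-edge of color $a$ is matched to a uniform free half-edge of color $b$ with probability $P(a,b)+o(1)$. The order of the edges is independent of the colors. Hence the ball of radius $L$ in $G_m$ around the node of $x$ is whp a tree that avoids $y$. Every node of this tree has at most $d-1$ children. Given the tree, its colors converge in law to the Markov chain with root law $\pi$ and kernel $P$.

Let $B$ be the set of nodes of this tree at depth less than $L$. Let $J$ be the set of isolated nodes of $G_m$, other than those of $x$ and $y$. Reveal all colors outside $B\cup J$, which includes $s_y$.

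The conditional probability of a coloring $\xi$ of $B$ is proportional to a product of two counts. The first is the number $|J|!/\prod_aj_a!$ of ways to give $J$ its remaining color counts $j_a$. The second is (\ref{count}), evaluated at the remaining counts $n'_{ab}$. The choice of $\xi$ affects the $j_a$ and $n'_{ab}$ by $O(1)$. A node of color $a$ in $B$ contributes a factor asymptotic to $j_a$. An edge of colors $(a,b)$ meeting $B$ contributes a factor asymptotic to $n'_{ab}/(\ell_a\ell_b)$.

Whp $|J|\sim(1-\tau)^dN$ and $j_a/|J|\to\pi(a)$, because isolation depends only on the order of the edges. So the conditional probability is proportional to
\[
(1+o(1))\prod_{i\in B}\pi(\xi_i)\prod_{ij\text{ meeting }B}\psi(\xi_i,\xi_j),
\]
where $\xi$ is extended by the revealed colors. This is the law of the tree chain given its colors at depth $L$.

Finally, the subtrees of the children are independent given the root. The mutual information between the root and depth $L$ is thus at most the sum of the contributions of the children. By reversibility, passing from a child to the root multiplies each contribution by at most $\eta(\nu)$. By induction the mutual information is at most $[(d-1)\eta(\nu)]^L\log q$. Revealing fewer colors can only decrease it. Letting $L\to\infty$ finishes the proof.
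\end{proof}

\subsection{Contraction up to the spinodal}

\begin{lemma}\label{lower}
Let $d\ge3$ and $q\ge9$. If $\theta\le\theta_\SP$, then $\phi_N\ge\phP-o(1)$ whp. If $(\theta,f)$ lies in a sufficiently small neighborhood of $(\theta_\SP,1)$, then whp
\begin{equation}\label{lb}
\phi_N\ge\phP+\frac d2\log R_\theta(f)-o(1).
\end{equation}
\end{lemma}

\begin{proof}
The coefficient $\eta$ is upper semicontinuous on strictly positive edge laws. Indeed, take a convergent sequence of edge laws and trial distributions. If the limiting trial distribution is not $\pi$, the ratio of entropies converges to its value there. If it is $\pi$, a subsequence of the ratios converges to a ratio of Hessians. That ratio is also a limit of ratios for the limiting edge law. By Lemmas~\ref{first}(ii) and~\ref{quench}, it therefore suffices to show that $\eta(\nu_\theta)<t$ for $\theta\le\theta_\SP$.

Let $\Lambda(x)=(1+x)\log(1+x)-x$. Let $f\ge0$ have mean one, and put $g(a)=[f(a-1)+f(a+1)]/2-1$. Then $-1\le g\le X:=q/2-1$ and $Kf-1=\theta g$. By convexity $\langle\Lambda(g)\rangle\le\langle\Lambda(f-1)\rangle$. Thus
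\[
\eta(\nu_\theta)\le\sup_{-1\le x\le X}\frac{\Lambda(\theta x)}{\Lambda(x)} .
\]
The right side increases with $\theta$, so we take $\theta=\theta_\SP=t/c$, with $c=\cos(2\pi/q)$.

We have $\Lambda(x)=x^2\int_0^1(1-y)/(1+xy)\,dy$. So $\Lambda(\theta x)/\Lambda(x)$ is $\theta^2$ times the average of $(1+xy)/(1+\theta xy)$ under the weight $(1-y)/(1+xy)$. For $x\le0$ this average is at most $1$. For $x>0$ the averaged function is increasing and concave in $y$, and the mean of $y$ is at most $1/3$. Hence $\eta\le\theta^2(3+X)/(3+\theta X)$. This is less than $t$ exactly when
\begin{equation}\label{cond}
3+(q/2-1)(1-c)<3(d-1)c^2 .
\end{equation}
For $q\ge11$ the left side is below $3+\pi^2/q<4$, and the right side is above $4.2$. For $q=10$ the two sides are below $3.77$ and above $3.92$. For $q=9$ and $d\ge4$ they are below $3.82$ and above $5.2$.

In the remaining case $(d,q)=(3,9)$ we have $\theta^2<0.43$. The function $\Lambda(\theta x)-0.498\Lambda(x)$ vanishes together with its derivative at $0$. Its second derivative changes sign at most once on $x>0$, from negative to positive. At $x=X=3.5$ the function is negative, since $\Lambda(3.5\,\theta)<1.623$ and $\Lambda(3.5)>3.268$. It is therefore nonpositive on $[0,X]$, and $\eta\le0.498<t$.
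\end{proof}

\section{A Sharp Inequality on the Cycle}

The theorem of Lieb \cite{Lieb}, in the form given by Beckner \cite{Beckner}, states that for $d>2$ and a real function $h=\sum_k\hat h_ke^{\ii kx}$ on the circle,
\begin{equation}\label{sob}
\int_0^{2\pi}|h|^d\,\frac{dx}{2\pi}\le\Big(\sum_k\frac{|\hat h_k|^2}{\gamma_{|k|}}\Big)^{d/2},\qquad
\gamma_k=\prod_{j=0}^{k-1}\frac{dj+1}{dj+d-1}.
\end{equation}
Equality holds only for multiples of $|1-\zeta e^{\ii x}|^{-2/d}$ with $|\zeta|<1$. In particular, (\ref{sob}) is strict for every nonconstant trigonometric polynomial.

Notice that $\gamma_1=t$ and $\gamma_2=tr_d$, while at the spinodal $\lambda_1=t$ and $\lambda_2=tr$. The condition $q\le q_*(d)$ thus says that $\lambda_2\le\gamma_2$.

\begin{lemma}\label{sharp}
If $9\le q\le q_*(d)$ and $\theta\le\theta_\SP$, then $R_\theta(f)<1$ for every nonconstant $f\ge0$.
\end{lemma}

\begin{proof}
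The quotient is affine in $\theta$, and $R_0(f)<1$. So we may take $\theta=\theta_\SP$. Identify $\Zq$ with the points $x=2\pi a/q$ and normalize $\langle f\rangle=1$.

In each case below we choose multipliers $\lambda'_k=\lambda'_{-k}$ with $\lambda'_0=1$ and
\[
\max(\lambda_k,0)\le\lambda'_k\le\gamma_k\qquad(1\le k\le q/2),
\]
which vanish for $|k|\ge q/3$. Put
\[
h(x)=\sum_k\lambda'_k\hat f_ke^{\ii kx},\qquad Q=\sum_k\lambda'_k|\hat f_k|^2=\sum_{\lambda'_k>0}\frac{|\hat h_k|^2}{\lambda'_k}.
\]
Then $\langle f,Kf\rangle\le Q=\langle f,h\rangle\le\|f\|_p\|h\|_d$. If $h$ is constant, then $Q=1<\|f\|_p^2$. Otherwise it suffices to prove
\begin{equation}\label{goal}
\langle|h|^d\rangle<Q^{d/2}.
\end{equation}
By (\ref{sob}) this holds with the integral over the circle in place of the average over $\Zq$. The two agree for trigonometric polynomials of degree less than $q$.

\emph{Case $d=3$.}
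Let $n=\lceil q/3\rceil-1\le5$. Take $\lambda'_k=(n+1-k)/(2n)$ for $1\le k\le n$, and zero beyond. These are at most $\frac12,\frac25,\frac3{10},\frac15,\frac1{10}$, whereas
\[
(\gamma_1,\dots,\gamma_5)=\big(\tfrac12,\tfrac25,\tfrac7{20},\tfrac7{22},\tfrac{13}{44}\big).
\]
For $q=9,12,15,17$, the ratio $r$ is below $0.23$, $0.58$, $0.74$, $0.793$ respectively. So $r\le1-1/n$ for all $9\le q\le17$. Concavity of the cosine on $[0,\pi/2]$ then gives $\lambda_k\le\frac12[1-(k-1)/n]$ whenever $k\ge1$ and $\lambda_k>0$. Hence $\lambda_k\le\lambda'_k$.

The kernel $\sum_k\lambda'_ke^{\ii kx}$ equals $(n-1)/(2n)$ plus $(n+1)/(2n)$ times a Fej\'er kernel. It is nonnegative, so $h\ge0$ on the whole circle. Thus $|h|^3=h^3$ is a polynomial of degree at most $3n<q$, and (\ref{goal}) follows.

\emph{Case $d=4$.}
Here and below take $\lambda'_k=\max(\lambda_k,0)$, which vanishes for $|k|\ge q/4$. For $q\le14$ we have $\lambda_2\le\gamma_2$ and $\lambda_3<1/12<\gamma_3=15/77$. The polynomial $|h|^4=h^4$ has degree less than $q$, and (\ref{goal}) follows.

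\emph{Case $d\ge5$.}
Now $q\le13$ and $t\le1/4$. We have $\hat h_0=1$, $|\hat h_k|\le\lambda'_k$ and $2\sum_{k\ge1}\lambda'_k<0.9$. We prove (\ref{goal}) for every nonconstant $h$ that obeys these bounds. Such an $h$ is positive. The average $\langle h^d\rangle$ is a polynomial in the $\hat h_k$ with nonnegative coefficients, so we may assume that all $\hat h_k\ge0$.

With $z=e^{\ii x}$, the average exceeds the integral by
\[
\Delta=2\sum_{l\ge1}[z^{lq}]\,h^d .
\]
Let $Q_\gamma\ge1$ be the sum on the right of (\ref{sob}). Since $Q^{d/2}-Q_\gamma^{d/2}\ge\frac d2(Q-Q_\gamma)$, it suffices to show that
\begin{equation}\label{slack}
\Delta\le\frac d2(Q-Q_\gamma)=d\sum_{k\ge2,\ \lambda'_k>0}\hat h_k^2\Big(\frac1{\lambda'_k}-\frac1{\gamma_k}\Big).
\end{equation}

If $q=13$, then $d=5$, $\lambda_3<0.035$ and $\gamma_3=11/84$. In this case $\Delta=10\hat h_3^4\hat h_1+20\hat h_3^3\hat h_2^2\le\hat h_3^2$. The right side of (\ref{slack}) is at least $100\hat h_3^2$.

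If $9\le q\le12$, write
\[
h=1+t\,[W(z)+W(1/z)],\qquad W(z)=uz+rvz^2,\qquad u,v\in[0,1].
\]
Then $Q=1+2tu^2+2trv^2$. The right side of (\ref{slack}) is at least $r(1-r/r_d)v^2$.

We may assume that $u^2\le70v$. To see this, note that $d(h-1)$ has mean zero and modulus at most $3.95$. So $\langle h^d\rangle\le\cosh3.95<26$. Also $\langle h^{d-1}\cos2x\rangle\ge\binom{d-1}2t^2u^2\ge3u^2/8$. Hence
\[
\partial_v\log\frac{\langle h^d\rangle}{Q^{d/2}}\ge2dtr\Big(\frac{3u^2}{208}-v\Big).
\]
This is nonnegative for $v\le u^2/70$, so raising $v$ to $u^2/70$ only makes (\ref{goal}) harder.

Only powers $n\ge q/2$ of $W(z)+W(1/z)$ contribute to $\Delta$. For these, $\binom dnt^n\le\omega/n!$ with $\omega=1$. When $q=12$ we have $n\ge6$ and $d\le10$, so we can take $\omega=0.285>10\cdot9\cdot8\cdot7\cdot6\cdot5/9^6$. Writing $e^{W(z)}=\sum_kw_kz^k$, we obtain
\[
\Delta\le2\omega\sum_{l\ge1}\sum_{j\ge0}w_{lq+j}\,w_j .
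\]
Let $\bar r=1/2$ for $q\le11$ and $\bar r=0.58$ for $q=12$, so that $r\le\bar r$. Define $c_k$ by
\[
\sum_kc_kz^k=e^{z+\bar rz^2},\qquad\text{that is,}\qquad c_0=c_1=1,\quad kc_k=c_{k-1}+2\bar rc_{k-2}.
\]
Then $w_j\le c_j$. The sum of the $c_j$ over any residue class modulo $q$ is at most $\max_jc_j+\sum_{j\ge q}c_j<1.1$.

For $k\ge q$, separate the terms of $w_k$ of degree $0$, $1$ and at least $2$ in $v$, and use $u^2\le70v$ on the first two. This gives
\[
\Delta\le2.2\,\omega\,\sigma_qv^2,\qquad\sigma_q=\sum_{k\ge q}\Big(c_k+\frac{70\bar r}{(k-2)!}+\frac{4900}{k!}\Big).
\]
The tail $\sum_{k\ge q}c_k=e^{1+\bar r}-\sum_{k<q}c_k$ follows from the recursion. We also have $r_d>1/2$ always, and $r_d\ge11/19$ when $q=12$. The resulting bounds are:
\begin{center}
\begin{tabular}{|l|c|c|c|c|}\hline
$q$&$9$&$10$&$11$&$12$\\\hline
$\sum_{k\ge q}c_k$ is below&$0.0112$&$0.0040$&$0.00132$&$0.00086$\\
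$\sigma_q$ is below&$0.035$&$0.0065$&$0.0016$&$0.0009$\\
$2.2\,\omega\,\sigma_q$ is below&$0.077$&$0.015$&$0.0036$&$0.0006$\\
$r(1-r/r_d)$ is above&$0.123$&$0.090$&$0.0061$&$0.0015$\\\hline
\end{tabular}
\end{center}
Comparing the last two rows proves (\ref{slack}).
\end{proof}

\section{Results for Regular Random Graphs}

\subsection{The Phase Diagram Near the Spinodal}

\begin{proof}[Proof of Theorem~\ref{t1}]
Suppose that (\ref{lb}) holds for some $f$ with $R_\theta(f)>1$. Since $R_\theta(1)=1$, Lemma~\ref{first}(i) shows that profiles close to $\bar\pi$ carry an exponentially small part of $Z$. The symmetry is then broken.

For $g$ of mean zero, Taylor expansion gives
\begin{equation}\label{quad}
\langle1+g,K(1+g)\rangle-\|1+g\|_p^2=\langle g,Kg\rangle-t\langle g^2\rangle+O(\|g\|_\infty^3).
\end{equation}

(a) For $\theta>\theta_\SP$ we have $\lambda_1>t$. So $R_\theta(1+u\cos x)>1$ for all small $u\neq0$. If $\theta$ is close to $\theta_\SP$, Lemma~\ref{lower} applies to this function.

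(b) For $\theta\le\theta_\SP$, Lemmas~\ref{first}(i), \ref{lower} and~\ref{sharp} give $\phi_N\to\phP$. They also show that $\{M\ge\eps\}$ has exponentially small Gibbs weight. Together with (a), this gives $\beta_c=\beta_\SP$.

At $\theta_\SP$ the only maximizer of $R_\theta$ with $\|f\|_p=1$ is $f=1$. By compactness, all normalized maximizers tend to $1$ as $\theta\downarrow\theta_\SP$. So (\ref{lb}) applies to them for $\theta$ near $\theta_\SP$, and it matches the upper bound of Lemma~\ref{first}(i). Hence $\phi_N\to\phi_{\rm RS}$. By the same upper bound, $\pi^s$ concentrates near the profiles $f^p/q$ of the maximizers. These profiles tend to $\bar\pi$.

(c) Take $\theta=\theta_\SP$ and $f=1+g$, with $g=u\cos x+v\cos2x$ and $v=O(u^2)$. We have $\langle g^2\rangle=(u^2+v^2)/2$, $\langle g^3\rangle=3u^2v/4$ and $\langle g^4\rangle=3u^4/8+O(u^5)$. Therefore
\begin{align*}
\langle f,Kf\rangle&=1+\tfrac t2(u^2+rv^2),\\
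\|f\|_p^2&=1+\tfrac t2(u^2+v^2)-\tfrac14t(1-t)u^2v+\tfrac1{32}t(1-t)(2+t)u^4+O(u^5).
\end{align*}
With $v=(1-t)u^2/[4(1-r)]$ the difference is
\[
\langle f,Kf\rangle-\|f\|_p^2=\frac{t(1-t)}{32}\Big[\frac{1-t}{1-r}-(2+t)\Big]u^4+O(u^5).
\]
The bracket is positive exactly when $r>(1+2t)/(2+t)=r_d$. So for $q>q_*(d)$ there are $f$ arbitrarily close to $1$ with $R_{\theta_\SP}(f)>1$. For a fixed such $f$, the inequality persists when $\theta$ is slightly decreased. Lemma~\ref{lower} then gives $\beta_c<\beta_\SP$.

Now fix $\beta_1<\beta_\SP$. For $\beta\le\beta_1$, the eigenvalues of $K$ on functions of mean zero are uniformly below $t$. By (\ref{quad}) there is $m_0>0$ such that $R_\theta((q\pi)^{1/p})<1$ whenever $0<\|\pi-\bar\pi\|_{\ell^1}\le m_0$. Since $\phi_N\ge\phP-o(1)$, Lemma~\ref{first}(i) excludes $\eps\le M\le m_0$.

For small $\theta$ the profiles with $M\ge m_0$ are excluded too, by compactness and because $R_0<1$ on them. Thus $\beta_c>0$.
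\end{proof}

The proof of (a) uses only $q\ge5$ and (\ref{cond}). The symmetry therefore also breaks for $q=8$, $7$, $6$ and $5$, once $d\ge4$, $5$, $7$ and $16$ respectively.

\subsection{Many Colors}\label{many}

We use three standard properties that $G$ has whp.
\begin{enumerate}
\item[(G1)] For each $\eps>0$ there is $\alpha>0$ such that every set $U$ of at most $\alpha N$ nodes spans at most $(1+\eps)|U|$ edges \cite[Theorem 4.16]{HLW}.
\item[(G2)] All adjacency eigenvalues except the top one have modulus at most $2\sqrt{d-1}+o(1)$ \cite{Friedman}.
\item[(G3)] For each fixed $L$ there are at most $\log N$ cycles of length at most $L$ \cite{Wormald}.
\end{enumerate}

We first bound $\rho=\rho(G)$. A triangle-free graph of maximum degree $3$ has a cut containing $4/5$ of its edges \cite{BL}. A connected graph has a cut of size at least $|E|/2+(N-1)/4$ \cite{Edwards}. Use the first result for $d=3$, after deleting an edge from each triangle, and the second for $d\ge4$. In both cases $\mathrm{cut}(V)\ge7N/6$, so $\rho\ge7/6$.

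For the upper bound, let $U=X\sqcup Y$ and evaluate the adjacency form at $1_X+1_Y$ and at $1_X-1_Y$. Subtracting and using (G2) gives $4e(X,Y)\le(d+2\sqrt{d-1}+o(1))|U|$.

\begin{proof}[Proof of Theorem~\ref{t2}]
Take $\alpha$ from (G1) with $\eps=0.02$, and put $\delta=\alpha/100$ and $w=e^\beta-1$. As in the Fortuin--Kasteleyn representation,
\[
\tilde Z:=e^{\beta|E|}Z=\sum_{(s,A)}w^{|A|},
\]
where $A$ runs over the sets of edges satisfied by $s$. Let $\mathbf P$ be the corresponding measure on pairs. Its marginal on $s$ is $\mu_\beta$.

A component of $(V,A)$ is \emph{heavy} if at least $\delta N$ of its nodes share a color, and \emph{light} otherwise. Let $\mathcal O$ be the event that there is a heavy component, and let $\mathcal L$ be its complement. Write $\tilde Z=Z_{\mathcal O}+Z_{\mathcal L}$ accordingly. Throughout, $C$ is large in terms of $d$, and $q$ is large in terms of $d$ and $C$.

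\emph{Step 1: edges in a component.}
Consider a component with $n$ nodes and $k$ edges. Deleting the edges on the least used pair of consecutive colors makes it bipartite. So $k\le\rho nq/(q-1)$.

If the component is light, divide $\Zq$ into arcs of between $50$ and $100$ colors. For some rotation of this division, at most $k/50$ of its edges join different arcs. Each arc carries at most $\alpha N$ of its nodes. By (G1), $0.98k\le1.02n$, so $k\le1.05n$.

\emph{Step 2: a Peierls bound.}
A connected subgraph on $n$ nodes has at most $q2^{n-1}$ colorings that satisfy all its edges. The same nodes, when isolated, have $q^n$ colorings. So a given subgraph with $n$ nodes and $k$ edges is a component with probability at most $q(2/q)^ne^{\beta k}$. This also holds conditionally on $\mathcal L$, since isolating nodes preserves $\mathcal L$.

A node lies in at most $(ed\,2^{d/2})^n$ connected subgraphs on $n$ nodes. Put $B=2ed\,2^{d/2}$. The probability that a given node is in a component with $n$ nodes and at most $k$ edges is thus at most
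\begin{equation}\label{peierls}
q\,(B/q)^ne^{\beta k},
\end{equation}
with or without conditioning on $\mathcal L$.

\emph{Step 3: $\mathcal L$ is symmetric.}
Let $\beta\le\beta_0:=\frac89\log q$ and condition on $\mathcal L$. By Step 1 and (\ref{peierls}), the component of a given node has size $n$ with probability at most $q(Bq^{-1/15})^n\le q^{1-n/20}$. Its expected size is therefore bounded as $N\to\infty$.

Given $A$, distinct components are colored independently, each with a rotation invariant law. Hence the conditional mean of $\sum_a(\pi^s(a)-1/q)^2$ is $O(1/N)$.

We also need that $A$ is small. The sizes $n\ge30$ have total probability $O(q^{-1/2})$. By (\ref{peierls}), a tree of a given size $2\le n<30$ has probability at most $B^{30}q^{-1/9}$. By (G3), the other components with fewer than $30$ nodes cover $O(\log N)$ nodes. Thus $\mathbf E[\,|A|\mid\mathcal L]\le\delta N/2$.

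\emph{Step 4: $\mathcal L$ dominates for $\beta\le\rho^{-1}\log q-C$.}
By Step 1, every component satisfies $e^{\beta k}\le(qe^{-C})^{nq/(q-1)}\le(2qe^{-C})^n$. Hence
\[
\mathbf P(\mathcal O)\le Nq\sum_{n\ge\delta N}(2Be^{-C})^n=o(1).
\]

\emph{Step 5: $\mathcal O$ dominates for $\beta\ge\rho^{-1}\log q+C$.}
Suppose that $\mathcal L$ holds and that $A$ has $N-j$ components. A light component with $n\ge30$ has at most $1.05n\le1.1(n-1)$ edges. By (G3), all but $O(\log N)$ of the smaller components are trees. So $|A|\le1.1j+O(\log N)$. There are at most $2^{dN/2}$ sets $A$, each with at most $q^{N-j}2^N$ colorings. Therefore
\[
Z_{\mathcal L}\le2^{(1+d/2)N}e^{o(\beta N)}\max(q,e^{1.1\beta})^N .
\]
Let $U$ attain $\rho$. By (G1), $|U|>\alpha N$. Color $U$ with two consecutive colors along a maximum cut, and color the other nodes freely. This gives
\[
\tilde Z\ge q^{N-|U|}e^{\beta\rho|U|}\ge q^Ne^{C\alpha N}.
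\]
A maximum cut of $G$ gives $\tilde Z\ge e^{7\beta N/6}$. Use the first bound if $e^{1.1\beta}\le q$ and the second otherwise. In both cases $\mathbf P(\mathcal L)\le e^{-N}$. This bound is uniform in $\beta$, so (b) passes to $\beta=\infty$.

\emph{Step 6: there is one crossing.}
On $\mathcal O$ we have $|A|\ge\delta N-1$. With Step 3, for $0<\beta\le\beta_0$,
\[
\frac{d}{d\beta}\log\frac{Z_{\mathcal O}}{Z_{\mathcal L}}=\frac{e^\beta}w\big(\mathbf E[\,|A|\mid\mathcal O]-\mathbf E[\,|A|\mid\mathcal L]\big)\ge\frac{\delta N}3 .
\]
Since $\rho\ge7/6$, we have $\rho^{-1}\log q+C+1\le\beta_0$. By Steps 4 and 5 there is a unique $\beta_*\le\beta_0$ with $Z_{\mathcal O}=Z_{\mathcal L}$, and it lies within $C$ of $\rho^{-1}\log q$.

For $\beta\le\beta_*-\eps$ the event $\mathcal O$ has exponentially small probability, and Step 3 gives (a). For $\beta\ge\beta_*+\eps$ the event $\mathcal L$ has exponentially small probability, which gives (b).

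The mean number of satisfied edges is $(1+1/w)\mathbf E|A|$. It is below $0.6\,\delta N$ at $\beta_*-\eps$ and at least $(\delta-o(1))N$ at $\beta_*+\eps$.
\end{proof}

To compare with the RS solution, let $f$ be the indicator of two consecutive colors. Then $\langle f,Kf\rangle\ge\theta/q$ and $\|f\|_p^2=(2/q)^{2-2/d}$. So $R_\theta(f)\ge\theta q^{1-2/d}/4$, which exceeds $1$ at $\beta=(2/d)\log q+2$ when $q$ is large. The RS solution is thus ferromagnetic at a temperature where, by Theorem~\ref{t2}, the model is symmetric.

\subsection{Zero Temperature}

\begin{proof}[Proof of Theorem~\ref{t3}]
\emph{Localization.}
Fix a ground state. Let $S$ be the set of nodes whose colors lie in a proper arc of $\Zq$. Let $S^+$ be the set obtained by extending the arc by one color at each end, and let $\partial S$ be the set of edges leaving $S$.

The arc and its complement are paths. Map each of them onto the colors $\{0,1\}$ by parity. This keeps every satisfied edge outside $\partial S$ satisfied. Exchanging $0$ and $1$ on $S$ if necessary, it also satisfies at least half of $\partial S$. So the ground state itself satisfies at least $|\partial S|/2$ edges of $\partial S$. These edges end in $S^+\setminus S$. Writing $e(\cdot)$ for the number of edges spanned by a set, we get
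\begin{equation}\label{grow}
|S^+\setminus S|\ge\frac{|\partial S|}{2d},\qquad e(S^+)\ge e(S)+\frac{|\partial S|}2=\frac d2|S| .
\end{equation}
By (G2), the first inequality gives $|S^+|\ge(1+b)|S|$ whenever $|S|\le N/2$, for some $b=b(d)\in(0,1)$.

Let $a_0$ be the most frequent color. Either it covers $N/4$ nodes, or some arc has $N/4\le|S|\le N/2$. In the second case the two colors next to that arc cover at least $bN/4$ nodes. So $a_0$ covers at least $bN/8$ nodes in both cases.

Let $U_k$ be the set of nodes whose color is at distance more than $k$ from $a_0$. The arcs around $a_0$ grow geometrically, so $|U_k|\le N/2$ for some $k$ bounded in terms of $d$. From then on, $U_k^+=U_{k-1}$ gives $|U_k|\le|U_{k-1}|/(1+b)$.

Choose $\eps'>0$ with $d/(2+2\eps')=d/2-\eps$, and take $\alpha$ from (G1) for $\eps'$. After a number of steps bounded in terms of $d$ and $\eps$, we have $|U_{k-1}|\le\alpha N$. The second inequality in (\ref{grow}) then gives $\frac d2|U_k|\le(1+\eps')|U_{k-1}|$. This is the claimed decay.

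\emph{Upper bound.}
Let $q$ be odd. Cut the cycle between the two colors opposite to $a_0$, and map the resulting path onto $\{0,1\}$. This loses at most $\frac d2|U_{(q-3)/2}|$ satisfied edges.

\emph{Lower bound.}
We adapt the recoloring used by Frieze and Pegden \cite{FP}. Let $\sigma:V\to\{0,1\}$ be a maximum cut, and let $\Gamma$ be the graph of cut edges. There are $e_2N$ uncut edges, and $e_2\ge d/2-\rho$ is bounded away from zero.

By (G3), only $o(N)$ edges lie on cycles shorter than $q$. Among the other uncut edges, greedily choose a set $F$ at pairwise distance at least $q$ in $G$. Each choice excludes at most $4(d-1)^q$ edges, so
\[
|F|\ge\frac{(e_2-o(1))N}{4(d-1)^q}.
\]
Orient each edge of $F$, and define
\[
g(x)=\max\Big\{\sigma(x),\ \max_{(i,j)\in F}\big[\sigma(i)+q-1-\mathrm{dist}_\Gamma(x,i)\big]\Big\}.
\]
Each finite term has the parity of $\sigma(x)$ and changes by one along every edge of $\Gamma$. The same is therefore true of $g$.

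For $(i,j)\in F$ we have $\mathrm{dist}_\Gamma(i,j)\ge q-1$, and the terms of the other edges of $F$ are nonpositive at $i$ and $j$. Hence $g(i)=\sigma(i)+q-1$ and $g(j)=\sigma(j)=\sigma(i)$. The configuration $g\bmod q$ thus satisfies all of $\Gamma$ and all of $F$. So $e_2-e_q\ge|F|/N$.
\end{proof}

\section{Conclusion}

The ferromagnetic phase predicted in \cite{SGZ} exists for every $d\ge3$ and $q\ge9$. One comparison, between the second eigenvalue of the interaction and the second coefficient of the sharp Sobolev inequality, decides the order of the transition. When the transition is continuous, the cavity method gives the exact critical temperature and the exact free energy on both sides of it. With many colors it does not, because ordering then requires a dense bipartite subgraph that the first moment overestimates.

Several questions are left open. For $q_*(d)<q<q_0(d)$ we know that the transition is discontinuous, but not where it lies. For moderate $q$ we have not followed the ordered phase down to zero temperature, where \cite{SGZ} predicts reentrance for $d=3$ and $q=9$. Our results also say nothing about the second prediction of \cite{SGZ}, on the proper $5$-circular colorings of cubic graphs.

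\begin{thebibliography}{99}
\bibitem{SGZ} C. Schmidt, N.-E. Guenther and L. Zdeborov\'a, \emph{Circular coloring of random graphs: statistical physics investigation}, arXiv:1605.06945 (2016).
\bibitem{Hatami} H. Hatami, \emph{Random cubic graphs are not homomorphic to the cycle of size 7}, J. Combin. Theory Ser. B \textbf{93}, 319 (2005).
\bibitem{FP} A. Frieze and W. Pegden, \emph{Between 2- and 3-colorability}, Electron. J. Combin. \textbf{22}, P1.34 (2015).
\bibitem{DMSS} A. Dembo, A. Montanari, A. Sly and N. Sun, \emph{The replica symmetric solution for Potts models on $d$-regular graphs}, arXiv:1207.5500.
\bibitem{GSVY} A. Galanis, D. \v Stefankovi\v c, E. Vigoda and L. Yang, \emph{Ferromagnetic Potts model: refined \#BIS-hardness and related results}, SIAM J. Comput. \textbf{45}, 2004 (2016).
\bibitem{Meta} A. Coja-Oghlan, A. Galanis, L. A. Goldberg, J. B. Ravelomanana, D. \v Stefankovi\v c and E. Vigoda, \emph{Metastability of the Potts ferromagnet on random regular graphs}, arXiv:2202.05777.
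\bibitem{HJP} T. Helmuth, M. Jenssen and W. Perkins, \emph{Finite-size scaling, phase coexistence, and algorithms for the random cluster model on random graphs}, arXiv:2006.11580.
\bibitem{MR1} K. Mun and M. Rosenzweig, \emph{Phase transitions in Doi-Onsager, Noisy Transformer, and other multimodal models}, arXiv:2604.16288.
\bibitem{MR2} K. Mun and M. Rosenzweig, \emph{Phase transitions for the noisy transformer model in arbitrary dimension}, arXiv:2606.05140.
\bibitem{Lieb} E. H. Lieb, \emph{Sharp constants in the Hardy--Littlewood--Sobolev and related inequalities}, Ann. of Math. \textbf{118}, 349 (1983).
\bibitem{Beckner} W. Beckner, \emph{Sharp Sobolev inequalities on the sphere and the Moser--Trudinger inequality}, Ann. of Math. \textbf{138}, 213 (1993).
\bibitem{Wormald} N. C. Wormald, \emph{Models of random regular graphs}, in Surveys in Combinatorics 1999 (Cambridge University Press), p.~239.
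\bibitem{GM} A. Gerschenfeld and A. Montanari, \emph{Reconstruction for models on random graphs}, arXiv:0704.3293.
\bibitem{CKPZ} A. Coja-Oghlan, F. Krzakala, W. Perkins and L. Zdeborov\'a, \emph{Information-theoretic thresholds from the cavity method}, Adv. Math. \textbf{333}, 694 (2018).
\bibitem{MNS} E. Mossel, J. Neeman and A. Sly, \emph{Reconstruction and estimation in the planted partition model}, Probab. Theory Relat. Fields \textbf{162}, 431 (2015).
\bibitem{CWZ} Z. Chen, C. Wang and X. Zhang, \emph{Zero-freeness for random regular graphs up to the replica symmetry breaking threshold}, arXiv:2610.40510.
\bibitem{HLW} S. Hoory, N. Linial and A. Wigderson, \emph{Expander graphs and their applications}, Bull. Amer. Math. Soc. \textbf{43}, 439 (2006).
\bibitem{Friedman} J. Friedman, \emph{A proof of Alon's second eigenvalue conjecture and related problems}, Mem. Amer. Math. Soc. \textbf{195}, no.~910 (2008).
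\bibitem{BL} J. A. Bondy and S. C. Locke, \emph{Largest bipartite subgraphs in triangle-free graphs with maximum degree three}, J. Graph Theory \textbf{10}, 477 (1986).
\bibitem{Edwards} C. S. Edwards, \emph{Some extremal properties of bipartite subgraphs}, Canad. J. Math. \textbf{25}, 475 (1973).
\end{thebibliography}

\end{document}
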